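# 4/5-EF2X Exists for Any Number of Agents

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the division of indivisible goods among agents with additive valuations. An allocation is $\alpha$-EF$k$X if every agent values her bundle at least $\alpha$ times as much as any other bundle from which *any* $k$ goods have been removed. For an arbitrary number of agents and $k\ge2$, the best factor known was $(k+1)/(k+2)$, due to Filos-Ratsikas, Kalantzis and Wang. We show that a complete $2k/(2k+1)$-EF$k$X allocation always exists and can be computed in polynomial time. This raises the factor for EF2X from $3/4$ to $4/5$, and for large $k$ it asymptotically halves the distance to $1$. The second stage of the proof adapts the half bundles and champions that Chaudhury, Garg and Mehlhorn used for three agents.

## 1 Introduction

A set $M$ of $m$ indivisible goods is to be divided among $n$ agents. Agent $i$ has a nonnegative additive valuation $v_i$ and receives a bundle $X_i$. The allocation is *complete* if every good is given to someone. Since envy cannot always be avoided, one asks how small it can be made. The following relaxations are relevant here.

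**Envy-freeness up to any good (EFX):** This notion, due to Caragiannis et al. [CKM+19], requires $v_i(X_i)\ge v_i(X_j\setminus\{g\})$ for all $i,j$ and all $g\in X_j$. Complete EFX allocations exist for two agents [PR20] and for three [CGM24]. The question is open from four agents on.

**Envy-freeness up to any $k$ goods (EF$k$X):** Akrami, Rezvan and Seddighin [ARS22] proposed removing any $k$ goods instead of one. They showed that complete EF2X allocations exist for restricted additive valuations. Ashuri, Gkatzelis and Sgouritsa [AGS25] showed that they exist for four additive agents. For general additive instances, EF2X is open as well.

**Approximate EF$k$X:** An allocation is $\alpha$-EF$k$X if these inequalities hold after multiplying the right-hand side by $\alpha$. For $k=1$, the factor $0.618$ [AMN20, FHL+21] was recently improved by Prakash HV [HV26], first to $0.647$ and then to $1/\sqrt2$. For $k\ge2$, Filos-Ratsikas, Kalantzis and Wang [FKW26] note that $k$ rounds of round-robin followed by envy-cycle elimination give the factor $k/(k+1)$. Their main theorem improves this to $(k+1)/(k+2)$, which is, to our knowledge, the best bound so far.

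Both of these bounds are about $1-1/k$. The reason is that an agent who holds about $k$ goods may value an unallocated good at about a $1/k$ fraction of her bundle. This leaves two questions. Can the factor $3/4$ for EF2X be beaten? And is a loss of about $1/k$ necessary? We answer both.

**Theorem.** *For every $k\ge 2$ and any number of agents with additive valuations, a complete $\frac{2k}{2k+1}$-EF$k$X allocation exists. It can be computed in polynomial time, even if $k$ is part of the input.*

| | $k=2$ | $k=3$ | $k=4$ | large $k$ |
|---|---|---|---|---|
| [FKW26] | $3/4$ | $4/5$ | $5/6$ | $\approx 1-1/k$ |
| This paper | $4/5$ | $6/7$ | $8/9$ | $\approx 1-1/(2k)$ |

Thus removing $k$ goods now gives the guarantee that previously required removing $2k-1$. We do not settle exact EF2X, and we do not improve the factor for $k=1$.

### 1.1 Our Contributions

The second of our two stages draws on the proof of Chaudhury, Garg and Mehlhorn [CGM24] for three agents. They split a bundle into an *upper half*, which some agent wants to have, and a *lower half*, which that agent would trade for an unallocated good. They also measure progress in a way that lets some agents lose value. We use such a split in Section 4.

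**Splitting bundles by price:** In Section 3 we rescale the valuations and put a price on every good. The expensive goods of a bundle form its upper half, and they must be held by an agent who values them at nearly their price. The cheap goods form its lower half and can be traded with the unallocated goods. The scales are chosen so that every agent can tolerate $k$ cheap goods. Since $k$ goods are removed before any comparison, a bundle can then hold $2k$ cheap goods. This is where the factor of two comes from.

The price updates are modeled on the market algorithm of Barman, Krishnamurthy and Vaish [BKV18]. The initial scaling comes from a maximum-product matching, as in [FHL+21].

**Champions who wait:** After the first stage, an agent may still value one unallocated good $g$ too highly for envy-cycle elimination to be safe. As in [CGM24], we then meet a cycle of *champions*, each of whom wants the upper half of another bundle together with the same good $g$. Only one agent can have $g$. In Section 4 the others accept a small loss and join a queue for $g$. Reallocating along a shortest path ensures that the queue can be served whenever $g$ is unallocated again.

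The plan of reducing to one exceptional good per agent, and then completing the allocation with steps that lower utilities and release goods, is due to Prakash HV [HV26], who used it for $k=1$. We give a self-contained completion procedure for our setting.

### 1.2 Further Related Work

Envy-cycle elimination is due to Lipton et al. [LMMS04]. Markakis and Santorinaios [MS23] made explicit that it completes an approximately EFX allocation whose unallocated goods are all small. We take the term *critical* for the other goods from Amanatidis, Filos-Ratsikas and Sgouritsa [AFS24], whose algorithm is the basis of [FKW26]. Champions originate in the most envious agents of Chaudhury et al. [CKMS21].

A different relaxation leaves some goods unallocated [CGH19, CKMS21, BCFF22, Siv26]. On the negative side, exact EFX can fail for submodular valuations [AMM+26] and for additive chores [HT26].

## 2 Preliminaries and Technical Overview

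Fix $k\ge2$ and put
$$\delta=\frac1{2k}\le\frac14,\qquad r=1+\delta=\frac{2k+1}{2k}.$$
We write $S+x$ for $S\cup\{x\}$ and $S-x$ for $S\setminus\{x\}$. An *allocation* is a tuple $X=\langle X_1,\dots,X_n\rangle$ of disjoint bundles. The goods in no bundle form its *pool*.

For an additive function $f$, let $f^{-k}(S)$ be the largest value of a set obtained by deleting $k$ goods from $S$, with $f^{-k}(S)=0$ if $|S|\le k$. So $X$ is $\frac1r$-EF$k$X if and only if
$$v_i^{-k}(X_j)\le r\,v_i(X_i)\qquad\text{for all } i,j.$$
If $m\le kn$, we can give every agent at most $k$ goods and are done. We therefore assume $m>kn$. Statements about running time refer to integer values given in binary.

**Positive instances:** We first remove zero values.

**Lemma 1.** *It suffices to prove the theorem when $v_i(x)>0$ for all $i$ and $x$.*

*Proof.* Let $\Delta>0$ be a lower bound on all positive numbers of the form $2k\,v_i(S)-(2k+1)\,v_i(T)$. For integer values take $\Delta=1$. Add $\eta=\Delta/((2k+2)m)$ to every value $v_i(x)$. Each such number decreases by at most $(2k+1)m\eta<\Delta$, so it stays positive. Hence an allocation that violates $\frac1r$-EF$k$X before the change also violates it afterwards. ∎

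*From now on, except in Section 5, all values are positive.*

**Overall approach:** A pool good $g$ is *critical* for agent $i$ in an allocation $B$ if $v_i(g)>\delta\,v_i(B_i)$. We call $B$ *prepared* if it is $\frac1r$-EF$k$X, all its bundles are nonempty, and the following hold whenever $g$ is critical for $i$:

- **(P1)** $v_i(g)\le\frac65\delta\,v_i(B_i)$.
- **(P2)** $v_i(x)\le\frac23\delta\,v_i(B_i)$ for every pool good $x\ne g$.
- **(P3)** $v_i^{-k}(B_j)+v_i(g)\le r\,v_i(B_i)$ for every agent $j$.

By (P2), each agent has at most one critical good, although a good may be critical for many agents. Section 3 finds a prepared allocation, and Section 4 completes it.

## 3 Existence: Finding a Prepared Allocation

Let $q=\frac{6k+3}{6k+2}$. We will use
$$1<q\le r\le\tfrac54,\qquad \frac{rk}{q}=k+\tfrac13. \tag{1}$$

**Prices and half bundles:** Given *scales* $\lambda_1,\dots,\lambda_n>0$, put $w_i=v_i/\lambda_i$. The *price* of a good $x$ is
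$$p(x)=\max\{1,w_1(x),\dots,w_n(x)\},$$
and $p(S)=\sum_{x\in S}p(x)$. A good is *cheap* if its price is $1$, and *expensive* otherwise. The expensive goods of $X_i$ form its *upper half* $U_i$, and the cheap goods form its *lower half* $L_i$.

A set $S$ *fits* if at least one of the following holds:
$$|S|\le k,\qquad p(S)\le 2k+\tfrac13,\qquad S\text{ contains no cheap good}.$$
A pair $(X,\lambda)$ is *feasible* if:

- **(F1)** $w_i(X_i)\ge k/q$ for every agent $i$.
- **(F2)** Every expensive good $x$ is allocated, and its holder $i$ has $w_i(x)\ge p(x)/q$.
- **(F3)** Every bundle fits.

In particular, all pool goods are cheap.

**Observation 2.** *A feasible pair exists and can be found in polynomial time.*

*Proof.* Choose distinct goods $a_1,\dots,a_n$ maximizing $\prod_i v_i(a_i)$. This is an assignment problem. Give the arc $(i,j)$ the weight $v_i(a_j)/v_j(a_j)$. By maximality, the product of the weights around any cycle is at most $1$.

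Let $\lambda_i$ be the largest product along a walk starting at $i$, where the empty walk has product $1$. Then $\lambda_i\ge\lambda_j\,v_i(a_j)/v_j(a_j)$, which says that $w_i(a_j)\le w_j(a_j)$. Shrink all scales by a common factor so that $w_i(x)>k$ for all $i$ and $x$.

Give $a_i$ to agent $i$, and give every other good $x$ to an agent maximizing $w_i(x)$. Now every bundle is nonempty, and every good is expensive and worth its price to its holder. ∎

### 3.1 The update rules

To *prune* a set for agent $i$, we repeatedly move its cheap good of least value for $i$ to the pool, until the set fits. If at least one good is removed, the set had price above $2k+\frac13$ just before the last removal. So in that case the resulting set $Z$ satisfies
$$p(Z)>2k-\tfrac23. \tag{2}$$

A *substitute* for a good $x\in U_i$ is a set $Y$ that consists of $X_i-x$ and at most two pool goods, fits, and has $w_i(Y)\ge k/q$. Agent $i$ is *rich* if $w_i(X_i)\ge k$ and every $x\in U_i$ has a substitute.

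Starting from a feasible pair, we apply the following rules as long as possible.

- **Rule 1 (improve a lower half).** An agent $i$ adds a pool good to her bundle, or exchanges a good of $L_i$ for a pool good that she values strictly more, provided that the new bundle fits.
- **Rule 2 (pass on an expensive good).** Agent $i$ is rich, and some $x\in U_i$ has $w_i(x)<p(x)$. Choose an agent $t$ with $w_t(x)=p(x)$. Agent $i$ takes a substitute for $x$. Agent $t$ takes $X_t+x$, pruned for $t$.
- **Rule 3 (raise a scale).** Agent $i$ is rich, and $w_i(x)=p(x)$ for all $x\in U_i$. Multiply $\lambda_i$ by $q$, update the prices, and prune every bundle for its holder.

**Lemma 3.** *Each rule preserves feasibility.*

*Proof.* This is immediate for Rule 1.

*Rule 2.* Only (F1) for agent $t$ needs an argument, and only if pruning removes something. Let $Z$ be the pruned set and $y$ the last good removed.

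- **Case $w_t(y)\ge\frac12$:** Every cheap good of $Z$ is worth at least $\frac12$ to $t$. With (F2), every good of $Z$ is worth at least half its price to $t$. Moreover, $x$ is worth its full price $p(x)>1$. By (2), $w_t(Z)\ge\frac12(p(Z)+p(x))>k$.
- **Case $w_t(y)<\frac12$:** The old bundle $X_t$ fits and contains the cheap good $y$. So $|X_t|\le k$ or $p(X_t)\le2k+\frac13$. In the first case one removal suffices, and in the second $\lceil p(x)\rceil$ removals suffice. Thus at most $2p(x)$ goods are removed, each worth less than $\frac12$ to $t$. Since $w_t(x)=p(x)$, we get $w_t(Z)\ge w_t(X_t)\ge k/q$.

*Rule 3.* Let $w'$ and $p'$ denote the new values and prices. No price increases. Every good $x$ in an old upper half $U_j$ satisfies
$$w'_j(x)\ge p(x)/q\ge p'(x)/q. \tag{3}$$
For $j\ne i$ this is (F2), and for $j=i$ it follows from $w_i(x)=p(x)$. Hence (F2) is preserved, and pruning ensures (F3).

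Since $w_i(X_i)\ge k$, condition (F1) holds before pruning. The first two ways of fitting are preserved when prices fall. So a bundle that needs pruning previously consisted of expensive goods only, and (3) applies to all of them. By (2), its value after pruning exceeds $(2k-\frac23)/q\ge k/q$. ∎

**Observation 4.** *The process stops after polynomially many steps.*

*Proof.* By (F1), $\lambda_i\le q\,v_i(M)/k$ at all times. The initial scales have polynomial bit length, and $\ln q\ge1/(6k+3)$ with $k<m$. So Rule 3 is applied polynomially often.

While the scales are fixed, Rule 2 moves each good at most once, because the recipient values it at its price.

For Rule 1, let each agent rank the goods $1,\dots,m$ in order of increasing value. Rule 1 increases the sum, over all allocated goods, of the rank given by the holder. This sum is at most $m^2$, so Rule 1 is applied at most $m^2$ times in a row. ∎

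### 3.2 When no rule applies

Let $(X,\lambda)$ be the final pair. Since Rules 2 and 3 do not apply, *no agent is rich*.

**Observation 5.** *Every bundle satisfies $|X_j|\le k$ or $p(X_j)\le 2k+\frac13$. Consequently, $w_i^{-k}(X_j)\le k+\frac13$ for all $i,j$, and $X$ is $\frac1r$-EF$k$X.*

*Proof.* Suppose that $X_j$ satisfies neither condition. By (F3) it consists of at least $k+1$ expensive goods, each worth more than $1/q$ to $j$. Then $w_j(X_j)>(k+1)/q\ge k$, and $X_j-x$ is a substitute for each $x\in X_j$. So $j$ is rich, a contradiction.

Deleting $k$ goods lowers the price of a set by at least $k$, and $w_i\le p$. By (1) and (F1), it follows that $w_i^{-k}(X_j)\le k+\frac13\le r\,w_i(X_i)$. ∎

Now fix an agent $i$ who has a critical good, and let $g$ be her favorite pool good. Write
$$u=w_i(X_i),\qquad \gamma=w_i(g),\qquad \ell=|L_i|,\qquad d=2k-\ell,\qquad E=p(U_i).$$
Thus $u<2k\gamma$. Let $\sigma$ be the largest $w_i$-value of a pool good other than $g$, with $\sigma=0$ if there is none.

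By Observation 5, replacing any good of $X_i$ by $g$ gives a set that fits. Since Rule 1 does not apply, every good of $L_i$ is worth at least $\gamma$ to $i$, and $X_i+g$ does not fit. Therefore
$$|X_i|\ge k,\qquad E>d-\tfrac23,\qquad u\ge \frac Eq+\ell\gamma. \tag{4}$$

**Observation 6.** *We have $d\ge1$, $E>1$, $\gamma>\frac{E}{qd}>\frac{2}{3q}$, and $u\ge k$.*

*Proof.* From $u<2k\gamma$ and (4) we get $d\gamma>E/q\ge0$. Hence $d\ge1$ and $\gamma>E/(qd)$. By (4), $E>0$. So $U_i$ is nonempty, and $E>1$.

Next, $E/d>\frac23$. For $d=1$ this follows from $E>1$, and for $d\ge2$ it follows from (4). Finally,
$$u\ge\frac{E}{qd}(d+\ell)>\frac{4k}{3q}\ge k.\qquad∎$$

Agent $i$ has $u\ge k$ but is not rich. So some $x\in U_i$ has no substitute. Fix this $x$ and put $Y=X_i-x+g$. Since $Y$ fits,
$$w_i(Y)<k/q. \tag{5}$$
We use (5) to show that the lower half of $X_i$ is small, and then that $\gamma$ and $\sigma$ cannot both be large.

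**Observation 7.** $\ell\le k-1$.

*Proof.* Suppose that $\ell\ge k$, so that $1\le d\le k$. We have
$$w_i(Y)\ge(\ell+1)\gamma>\frac{(2k+1-d)\,E}{qd}.$$
To contradict (5), it suffices to show that $(2k+1-d)E\ge kd$. For $d=1$ this holds because $E>1$. For $2\le d\le k$, by (4) it suffices that
$$f(d)=(2k+1-d)\left(d-\tfrac23\right)-kd$$
is nonnegative. This holds because $f$ is concave, $f(2)=(2k-4)/3\ge0$, and $f(k)=(k-2)/3\ge0$. ∎

**Observation 8.** $k\gamma+\sigma<k/q$.

*Proof.* The set $Y$ has at least $k$ goods, each worth at least $\min\{\gamma,1/q\}$ to $i$. By (5), $\gamma<1/q$ and $k\gamma\le w_i(Y)<k/q$. If $g$ is the only pool good, we are done. Otherwise, let $g'\ne g$ be a pool good of value $\sigma$.

Suppose that $Y+g'$ does not fit, so that its price exceeds $2k+\frac13$. By Observation 7 it has at most $k+1$ cheap goods, and hence $p(U_i-x)>k-\frac23$. By (F2) and Observation 6,
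$$w_i(Y)\ge w_i(U_i-x)+\gamma>\frac{k-\frac23}{q}+\frac{2}{3q}=\frac kq,$$
which contradicts (5).

So $Y+g'$ fits. It is not a substitute for $x$, and therefore $k\gamma+\sigma\le w_i(Y+g')<k/q$. ∎

These observations yield the result of this section.

**Lemma 9.** *A prepared allocation exists and can be computed in polynomial time.*

*Proof.* We show that $X$ is prepared. It is $\frac1r$-EF$k$X by Observation 5, and its bundles are nonempty by (F1). Conditions (P1)–(P3) are invariant under scaling, so we check them for $w_i$, with $i$ and $g$ as above.

Since $\gamma<1/q$ and $\ell\le k-1$, the inequalities (4) give
$$u>\frac{2k-\ell-\frac23}{q}+\ell\gamma\ \ge\ \frac{k+\frac13}{q}+(k-1)\gamma. \tag{6}$$
As $r\ge q$ and $k\ge2$, this implies $ru>k+\frac13+\gamma$. Together with Observation 5, this is (P3).

Combining (6) with Observation 8, we obtain
$$u>\left(1+\tfrac1{3k}\right)(k\gamma+\sigma)+(k-1)\gamma\ \ge\ \left(2k-\tfrac23\right)\gamma+\sigma.$$
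Hence $\gamma<\frac{3k}{3k-1}\delta u\le\frac65\delta u$, which is (P1). Since $\gamma>\delta u$, we also get
$$\sigma<u-\left(2k-\tfrac23\right)\delta u=\tfrac23\delta u,$$
which is (P2). In particular, $g$ is the only critical good of $i$.

Each rule can be tested and applied in polynomial time, so the running time follows from Observations 2 and 4. ∎

## 4 Existence: Completing a Prepared Allocation

Let $B$ be a prepared allocation with pool $J$, and put $b_i=v_i(B_i)>0$. Prices are no longer needed. We call $B_1,\dots,B_n$ the *bases*. They may change hands but are never split.

Throughout this section, a bundle is one base followed by an ordered, possibly empty, list of goods from $J$. A *prefix* of a bundle is its base together with an initial segment of that list. In $S+g$, the good $g$ is appended at the end.

**Targets:** Each agent $i$ has a *target* $u_i$, which starts at $b_i$ and never decreases. We use the following terms.

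- Agent $i$ *envies* a set $S$ if $v_i(S)>u_i$. The set is *unenvied* if no agent, including its holder, envies it.
- A set $S$ is *safe* if $v_i^{-k}(S)\le r u_i$ for all $i$.
- Agent $i$ *needs* $g\in J$ if $v_i(g)>\delta u_i$.
- Agent $i$ *claims* $S$ (with respect to $g$) if she needs $g$ and $v_i(S+g)>(1+\frac\delta3)u_i$.

Unenvied sets remain unenvied, and safe sets remain safe. If $i$ needs $g$, then $g$ is critical for her in $B$. So she needs no other good, and (P1)–(P3) hold with $u_i$ in place of $v_i(B_i)$. In particular, (P2) gives the following.

**Observation 10.** *If $S$ is unenvied, $y\in J$, and agent $i$ needs a good other than $y$, then $v_i(S+y)\le(1+\frac23\delta)u_i$.*

### 4.1 Champions and queues

**Observation 11.** *Let $S$ be unenvied, let $g\in J\setminus S$, and suppose that $v_i^{-k}(S+g)>ru_i$. Then $i$ needs $g$, and $S$ is not a base.*

*Proof.* We have $v_i(g)>ru_i-v_i(S)\ge\delta u_i$, so $i$ needs $g$.

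Suppose that $S$ is a base, and delete any $k$ goods from $S+g$. If $g$ is deleted, the remainder is worth at most $v_i(S)\le u_i$. Otherwise it is worth at most $v_i^{-k}(S)+v_i(g)\le ru_i$, by (P3). This contradicts the hypothesis. ∎

**Champions and half bundles:** Let $g$ be a pool good, and let $X_j$ be an unenvied bundle such that $X_j+g$ is not safe. Let $T$ be the shortest prefix of $X_j$ for which $T+g$ is not safe. Choose an agent $i$ with $v_i^{-k}(T+g)>ru_i$, and call her the *champion* of $X_j$.

By Observation 11, $T$ is not a base, so it has a last good $y\in J$. In this section, the *upper half* of $X_j$ is the prefix $H_j=T-y$, and the *lower half* is $X_j\setminus H_j$.

The champion gains if she receives the upper half together with $g$. She loses little if she receives the whole bundle without $g$.

**Observation 12.** *The set $H_j$ is unenvied, and $H_j+g$ is safe. The champion $i$ claims $H_j$, and $v_i(X_j)>(1-\frac\delta5)u_i$.*

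*Proof.* The first sentence follows from $H_j\subseteq X_j$ and the choice of $T$. Agent $i$ needs $g$ by Observation 11, and $v_i(T+g)>(1+\delta)u_i$. Removing $y$ and using (P2) gives $v_i(H_j+g)>(1+\frac\delta3)u_i$. Removing $g$ instead and using (P1) gives $v_i(X_j)\ge v_i(T)>(1-\frac\delta5)u_i$. ∎

**Queues:** Every good of $J$ has a queue of agents. An agent is either *settled*, or is *waiting* in the queue of the good that she needs. Her target does not change while she waits. We maintain the following invariants.

- **(I1)** Every bundle is safe. Every bundle that is not a base has the form $S+y$ with $S$ unenvied and $y\in J$.
- **(I2)** Every settled agent $i$ has $v_i(X_i)\ge u_i$.
- **(I3)** For every agent $i$ who is waiting for a good $g$:
  - (a) $v_i(X_i)\ge(1-\frac\delta5)u_i$.
  - (b) Every bundle that is not a base is worth at most $(1+\frac23\delta)u_i$ to her.
  - (c) She has a designated prefix $S_i$ of $X_i$ with $g\notin S_i$, such that $S_i$ is unenvied and $S_i+g$ is safe. She claims $S_i$, and nobody behind her in the queue does.

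Initially $X=B$ and all agents are settled, so the invariants hold.

**Observation 13.** *If the invariants hold, then $X$ is $\frac1r$-EF$k$X.*

*Proof.* For a settled agent, use (I1) and (I2).

Let $i$ be waiting for $g$. By (P3), every base satisfies $v_i^{-k}(B_j)\le ru_i-v_i(g)<u_i$. Together with (I3b), this gives $v_i^{-k}(X_j)\le(1+\frac23\delta)u_i$ for all $j$. On the other hand, (I3a) and $\delta\le\frac14$ give
$$r\,v_i(X_i)\ge(1+\delta)\left(1-\tfrac\delta5\right)u_i\ge\left(1+\tfrac34\delta\right)u_i.\qquad∎$$

So it does no harm if some agents are still waiting when the pool becomes empty.

### 4.2 Making progress

To *settle* an agent means to set her target to the value of her current bundle and to remove her from any queue. We will do this only when it raises her target. It cannot invalidate (I1) or the invariants of other agents.

Suppose that the pool is nonempty, and pick a pool good $g$. We apply the first of the following cases that holds. Every new bundle that we create is safe and has the form $S+g$ with $S$ unenvied. Hence (I1) is preserved. By Observation 10, so is (I3b) for all agents waiting for goods other than $g$. We check the remaining invariants in each case.

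**Case 1: The queue of $g$ is nonempty.** Let $i$ be its first agent. Replace her bundle by $S_i+g$, return $X_i\setminus S_i$ to the pool, and settle her. Every other agent $t$ in the queue needs $g$ and does not claim $S_i$. So $v_t(S_i+g)\le(1+\frac\delta3)u_t$, and (I3b) holds for $t$. Nothing else changes.

*In the remaining cases, nobody is waiting for $g$.*

**Case 2: Some bundle $X_j$ is unenvied and $X_j+g$ is safe.** Append $g$ to $X_j$. The value of agent $j$ does not decrease, and her designated prefix, if she has one, is still a prefix.

*In the remaining cases, every bundle is envied or has a champion.* Define a directed graph on the agents, with loops allowed. It has an *envy edge* $i\to j$ if $i$ envies $X_j$, and a *champion edge* $i\to j$ if $i$ is the champion of $X_j$. Every vertex has an incoming edge, so the graph contains a cycle.

**Case 3: Some cycle consists of envy edges only.** Give each agent on the cycle the bundle of her successor, and settle her. The collection of bundles is unchanged, and the agents off the cycle keep their bundles.

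**Case 4: Some cycle contains a champion edge.** Call a path $j_0\to j_1\to\dots\to j_h$, with $h\ge0$, *improving* if $X_{j_0}$ is unenvied and $j_h$ claims the upper half $H_{j_0}$. If $i\to j$ is a champion edge on a cycle, the rest of that cycle is an improving path from $j$ to $i$, by Observation 12.

Choose a *shortest* improving path in the graph, and reallocate as follows:
$$X'_{j_s}=X_{j_{s+1}}\quad(0\le s<h),\qquad X'_{j_h}=H_{j_0}+g.$$
The lower half of $X_{j_0}$ returns to the pool, and the agents off the path keep their bundles.

Settle $j_h$, and settle every $j_s$ whose outgoing edge on the path is an envy edge. Each remaining agent $j_s$ is the champion of $X_{j_{s+1}}$. She needs $g$, so she was not waiting before this step. She keeps her target and joins the queue of $g$ with designated prefix $H_{j_{s+1}}$. The queue is ordered by increasing $s$.

It remains to verify (I3) for such an agent $j_s$.

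- *Her own bundle is valuable enough:* Condition (I3a) is part of Observation 12.
- *No bundle other than a base is too valuable:* An old bundle that is not a base has the form $S+y$ with $S$ unenvied. Here $y\ne g$, because $g$ was in the pool, so Observation 10 applies. As for the new bundle, $j_s$ does not claim $H_{j_0}$, since otherwise $j_0\to\dots\to j_s$ would be a shorter improving path. So $H_{j_0}+g$ is worth at most $(1+\frac\delta3)u_{j_s}$ to her. This proves (I3b).
- *The queue is correctly ordered:* By Observation 12, $H_{j_{s+1}}$ is unenvied, $H_{j_{s+1}}+g$ is safe, and $j_s$ claims $H_{j_{s+1}}$. If an agent $j_t$ behind her in the queue also claimed it, then $j_{s+1}\to\dots\to j_t$ would be a shorter improving path. This proves (I3c).

We can now state the result of this section.

**Lemma 14.** *From a prepared allocation, a complete $\frac1r$-EF$k$X allocation can be computed in polynomial time.*

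*Proof.* While the pool is nonempty, one of the four cases applies and preserves the invariants. We bound the number of steps.

In Cases 1 and 4, an agent $i$ who needs $g$ has her target multiplied by more than $1+\frac\delta3$. By (P1), she can need $g$ only while $u_i<\frac65b_i$. Since $(1+\frac\delta3)^{2k}\ge\frac43$, these two cases occur at most $2kn$ times in total.

No other case returns goods to the pool. So before, between and after these steps, Case 2 occurs at most $m$ times.

Case 3 keeps the collection of bundles fixed and reduces the number of pairs consisting of an agent and a bundle that she envies. So it occurs at most $n^2$ times in a row.

Thus the pool is empty after $O(kn^3m)$ steps, each of which takes polynomial time. By Observation 13, the final allocation is $\frac1r$-EF$k$X. ∎

Lemmas 1, 9 and 14 together prove the main theorem.

**Theorem 15.** *For every $k\ge2$ and every instance with nonnegative additive valuations, there is a complete $\frac{2k}{2k+1}$-EF$k$X allocation. For integer values, one can be computed in time polynomial in the size of the input.*

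## 5 Barriers to Eliminating Critical Goods

One may ask whether the first stage could have allocated all critical goods, making Section 4 unnecessary. One may also ask how much is gained by tolerating a few of them. The following example addresses both questions for *non-wasteful* allocations, in which every allocated good has positive value to its holder.

**Theorem 16.** *Let $t\ge0$ be an integer, and let $\rho>1$ satisfy*
$$(\rho-1)\bigl(\rho(k+t)+k-1\bigr)<1.$$
*Then there is an instance with two agents that has the following property. In every non-wasteful $\frac1\rho$-EF$k$X allocation $X$ in which nobody prefers a pool good to her bundle, some agent $i$ values at least $t+1$ pool goods at more than $(\rho-1)v_i(X_i)$ each.*

*Proof.* Choose $H$ with $\rho(k+t)<H<\frac1{\rho-1}-(k-1)$, and take the following goods.

| | $h$ | each of $x_1,\dots,x_{k+t}$ | each of $y_1,\dots,y_{k+t}$ |
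|---|---|---|---|
| Agent 1 | $H$ | $1$ | $0$ |
| Agent 2 | $H$ | $0$ | $1$ |

An agent without $h$ has value at most $k+t<H$. So $h$ is allocated, say to agent 1. If $|X_1|>k$, then deleting $k$ goods other than $h$ leaves a set that agent 2 values at $H>\rho\,v_2(X_2)$, which is not allowed.

Hence agent 1 holds at most $k-1$ of the goods $x_s$. Agent 2 holds none of them, so at least $t+1$ are in the pool. Each is worth $1>(\rho-1)(H+k-1)\ge(\rho-1)v_1(X_1)$ to agent 1. ∎

For $t=0$, the hypothesis holds for $\rho=r$. So, at our factor, a non-wasteful first stage cannot always allocate all critical goods.

For $t=1$, the hypothesis is equivalent to
$$\frac1\rho>\frac{\sqrt{k^2+k+1}-1}{k}=1-\frac1{2k}+O(k^{-2}).$$
The right-hand side is about $0.823$ for $k=2$. Thus the leading term $1/(2k)$ cannot be improved by starting from allocations of this kind with at most one critical good per agent. These are limits of the method, not upper bounds on the achievable factor.

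## 6 Conclusion

We have shown that complete $2k/(2k+1)$-EF$k$X allocations exist for any number of additive agents and every $k\ge2$, and that they can be found in polynomial time. Splitting bundles by price reduces the problem to one critical good per agent. Splitting them at a champion's prefix allocates the goods that remain.

The main open question is still whether exact EF2X allocations always exist. An intermediate goal is a factor of $1-o(1/k)$ for EF$k$X, independent of $n$. Section 5 suggests that this will require a completion procedure that handles many critical goods per agent.

## References

- [AFS24] G. Amanatidis, A. Filos-Ratsikas, A. Sgouritsa. Pushing the frontier on approximate EFX allocations. *EC*, 2024.
- [AGS25] A. Ashuri, V. Gkatzelis, A. Sgouritsa. EF2X exists for four agents. *AAAI*, 2025.
- [AMM+26] H. Akrami, S. Mackenzie, A. Mayorov, K. Mehlhorn, S. Srinivas, M. Suzuki, C. Weidenbach. EFX need not exist. arXiv:2604.18216, 2026.
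- [AMN20] G. Amanatidis, E. Markakis, A. Ntokos. Multiple birds with one stone: Beating 1/2 for EFX and GMMS via envy cycle elimination. *Theoretical Computer Science* 841, 2020.
- [ARS22] H. Akrami, R. Rezvan, M. Seddighin. An EF2X allocation protocol for restricted additive valuations. *IJCAI*, 2022.
- [BCFF22] B. Berger, A. Cohen, M. Feldman, A. Fiat. Almost full EFX exists for four agents. *AAAI*, 2022.
- [BKV18] S. Barman, S. K. Krishnamurthy, R. Vaish. Finding fair and efficient allocations. *EC*, 2018.
- [CGH19] I. Caragiannis, N. Gravin, X. Huang. Envy-freeness up to any item with high Nash welfare: The virtue of donating items. *EC*, 2019.
- [CGM24] B. R. Chaudhury, J. Garg, K. Mehlhorn. EFX exists for three agents. *Journal of the ACM* 71(1), 2024. First version on arXiv, 2020.
- [CKM+19] I. Caragiannis, D. Kurokawa, H. Moulin, A. D. Procaccia, N. Shah, J. Wang. The unreasonable fairness of maximum Nash welfare. *ACM Transactions on Economics and Computation* 7(3), 2019.
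- [CKMS21] B. R. Chaudhury, T. Kavitha, K. Mehlhorn, A. Sgouritsa. A little charity guarantees almost envy-freeness. *SIAM Journal on Computing* 50(4), 2021.
- [FHL+21] A. Farhadi, M. Hajiaghayi, M. Latifian, M. Seddighin, H. Yami. Almost envy-freeness, envy-rank, and Nash social welfare matchings. *AAAI*, 2021.
- [FKW26] A. Filos-Ratsikas, G. Kalantzis, F. Wang. Approximate envy-free allocations up to any $k$ goods. arXiv:2605.10371, 2026.
- [HT26] W. He, B. Tao. EFX for additive chores: Nonexistence, Pareto incompatibility, and bi-valued existence. arXiv:2606.08872, 2026.
- [HV26] V. Prakash HV. $1/\sqrt2$-EFX allocations exist. arXiv:2611.41829, 2026. An earlier version is titled "Complete 0.6477-EFX allocations in strongly polynomial time".
- [LMMS04] R. J. Lipton, E. Markakis, E. Mossel, A. Saberi. On approximately fair allocations of indivisible goods. *EC*, 2004.
- [MS23] E. Markakis, C. Santorinaios. Improved EFX approximation guarantees under ordinal-based assumptions. *AAMAS*, 2023.
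- [PR20] B. Plaut, T. Roughgarden. Almost envy-freeness with general valuations. *SIAM Journal on Discrete Mathematics* 34(2), 2020.
- [Siv26] V. Sivashankar. A linear bound on the rainbow cycle number and approximate EFX. arXiv:2607.27455, 2026.
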